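# The exact asymptotic minimax risk for the invariant density of a jump diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider pointwise estimation of the invariant density of a continuously observed jump diffusion in dimension $d\ge2$, over anisotropic Hölder classes. We determine the minimax quadratic risk up to a factor $1+o(1)$. This closes the logarithmic gap in Amorino's theorem, removes its finite-activity and small-jump assumptions, and identifies the leading constant. To our knowledge the constant is new even without jumps.

## 1. Results

### 1.1 The model

We observe on $[0,T]$ a stationary solution of
$$dX_t=b(X_t)\,dt+a(X_t)\,dW_t+\int\gamma(X_{t-})z\,\tilde N(dt,dz)\tag{1}$$
in $\mathbb R^d$, where $\tilde N$ is a compensated Poisson measure with Lévy measure $F$. Throughout we assume:

**(H)** The matrix fields $a,\gamma$ are bounded and Lipschitz, $A=aa^\top$ is uniformly elliptic, and $\int|z|^2e^{\epsilon_0|z|}F(dz)<\infty$ for some $\epsilon_0>0$.

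Thus $F$ may be infinite, singular or zero. For bounded Borel $b$, Girsanov's theorem gives a unique weak solution from each starting point. Its generator is
$$\mathcal L_bu=\tfrac12A:\nabla^2u+b\cdot\nabla u+\mathcal Ju,\qquad \mathcal Ju(x)=\int\big[u(x+\gamma(x)z)-u(x)-\gamma(x)z\cdot\nabla u(x)\big]F(dz).$$
Fix $B,\rho,\kappa>0$. Call $b$ *confining* if $|b|\le B$ and $x\cdot b(x)\le-\kappa|x|$ for $|x|\ge\rho$.

Let $1<\beta_1\le\dots\le\beta_d$ and $L_i>0$. Let $k_i$ be the largest integer strictly below $\beta_i$, and put
$$[g]_i=\sup_{x,\,t\ne0}|t|^{k_i-\beta_i}\,|\partial_i^{k_i}g(x+te_i)-\partial_i^{k_i}g(x)|.$$
The class $\mathcal H(\beta,L)$ consists of the $g$ with $[g]_i\le L_i$ and $\|\partial_i^lg\|_\infty\le L_i$ for all $i$ and $0\le l\le k_i$.

Fix $x_0\in\mathbb R^d$ and $\bar p\in(0,\infty]$. Let $\Sigma$ be the set of confining Borel drifts whose invariant law has a density $p_b\in\mathcal H(\beta,L)$ with $p_b(x_0)\le\bar p$. Put
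$$\mathcal R_T=\inf_{\hat p}\sup_{b\in\Sigma}E_b\big(\hat p-p_b(x_0)\big)^2,\qquad p^*=\sup_{b\in\Sigma}p_b(x_0).$$
With the convention $\beta_3=\infty$ when $d=2$, define
$$s=\sum_{i=3}^d\frac1{\beta_i},\qquad \ell_T=\begin{cases}\log T,&\beta_2<\beta_3,\\1,&\beta_2=\beta_3,\end{cases}\qquad \psi=\psi_T=\Big(\frac{\ell_T}T\Big)^{1/(2+s)}.$$
In the notation of [1], $2/(2+s)=2\bar\beta_3/(2\bar\beta_3+d-2)$.

### 1.2 Previous results

* **Jumps, $d\ge3$.** Amorino [1] proved the upper bound $(\log T/T)^{2/(2+s)}$, without the logarithm in the isotropic case. Uniformity of its constant over the coefficients was left open. Her lower bound is $cT^{-2/(2+s)}$. It requires constant $a,\gamma$, a finite Lévy measure with a density and a small exponential moment, and a diagonal dominance condition on $A$.
* **Jumps, $d=2$.** Amorino and Nualart [3] proved the lower bound $c\log T/T$ for finite activity, with a supremum over $x$ inside the risk.
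* **No jumps.** Amorino and Gloter [2] proved that $\psi_T^2$ is the minimax order over a class of Lipschitz coefficients, with unspecified constants. Earlier rates are in [4, 13].

Sup-norm upper bounds with jumps are in [6]. Asymptotic efficiency is classical for scalar diffusions [11]. I know of no exact constant for $d\ge2$.

### 1.3 The limiting Gaussian problem

Write $A_0=A(x_0)$ and $A_0[\xi]=\xi\cdot A_0\xi$. Let $A'$ be the upper left $2\times2$ block of $A_0$. Put
$$j=\#\{i:\beta_i<\beta_3\}\in\{0,1,2\},$$
and split $x=(x',x'')\in\mathbb R^j\times\mathbb R^{d-j}$. The coordinates of $\mathbb R^{d-j}$ keep the labels $j+1,\dots,d$. Let $D$ set to zero the coordinates with $\beta_i>\beta_3$. For $\eta\in\mathbb R^{d-j}$ define
$$\sigma(\eta)=\begin{cases}1/A_0[D\eta],&j=0,\\[2pt] \displaystyle\frac1{2\pi}\int_{\mathbb R}\frac{d\xi}{A_0[(\xi,D\eta)]},&j=1,\\[8pt] \displaystyle\frac{\beta_2^{-1}-\beta_3^{-1}}{2\pi(2+s)\sqrt{\det A'}},&j=2.\end{cases}$$
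On $C_c^\infty(\mathbb R^{d-j})$ consider the mutually dual Hilbert norms
$$\|f\|_H^2=\int\frac{|\hat f|^2}{\sigma}\frac{d\eta}{(2\pi)^{d-j}},\qquad\|\phi\|_*^2=\int|\hat\phi|^2\sigma\frac{d\eta}{(2\pi)^{d-j}}.$$
Let $Z$ be the centred Gaussian process with covariance $\langle\cdot,\cdot\rangle_*$. Let $\mathfrak R(v)$ be the minimax quadratic risk for estimating $f(0)$ from
$$Y(\phi)=\int f\phi+\sqrt v\,Z(\phi)\quad(\phi\in C_c^\infty),\qquad f\in\mathcal F=\{f\in C_c^\infty:[f]_i\le L_i\text{ for }i>j\}.\tag{2}$$
This is a Gaussian shift experiment with Fisher information $\|f\|_H^2/v$. For $j=2$ the noise is white. For $j=0$ it is a Gaussian free field in the roughest coordinates and white in the others. For $j=1$ it is the trace of such a field on a hyperplane.

A two-point bound and a kernel estimator show that $0<\mathfrak R(v)<\infty$. The map $f\mapsto rf((r^{-1/\beta_i}y_i)_i)$ preserves $\mathcal F$ and multiplies $\|f\|_H^2$ by $r^{2+s}$. Hence, as in [7],
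$$\mathfrak R(v)=v^{2/(2+s)}\,\mathfrak R(1).$$
For $d=2$, functions on $\mathbb R^0$ are numbers, (2) is one $N(f,v\sigma)$ observation, and $\mathfrak R(v)=v\sigma$.

### 1.4 Main theorem

The lower bound uses one more condition. It holds for **all** constant $a,\gamma$ and **all** $F$ allowed by (H).

**(L)** The coefficients $a,\gamma$ are constant outside some ball. In addition, either $\gamma$ is constant, or $\gamma^{-1}$ is bounded and, for each $r>0$, $F$ has a density bounded by $C_re^{-\epsilon_0|z|}$ on $\{|z|>r\}$.

**Theorem.** Let $d\ge2$ and assume (H).

**(a)** If $\Sigma\neq\emptyset$, then $\limsup_{T\to\infty}\psi_T^{-2}\mathcal R_T\le\mathfrak R(4p^*)$.

**(b)** Assume also (L). If $B$, $\rho$ and $1/\kappa$ are large enough, then $p^*>0$ and
$$\boxed{\ \lim_{T\to\infty}\psi_T^{-2}\,\mathcal R_T=(4p^*)^{2/(2+s)}\,\mathfrak R(1).\ }$$

**(c)** Suppose further that $\bar p<q(x_0)$ for some compactly supported probability density $q\in\mathcal H(\beta,L)$, as holds for all small $\bar p$. For $B,\rho,1/\kappa$ large enough, $p^*=\bar p$, so the limit does not depend on $\gamma$ or $F$. If $a,\gamma$ are constant, the same limit then holds with $\Sigma$ restricted to smooth Lipschitz drifts.

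For $d=2$, part (b) reads
$$\mathcal R_T\sim\frac{p^*}{\pi\beta_2\sqrt{\det A_0}}\,\frac{\log T}T.$$
For $d\ge3$ and $\beta_2<\beta_3$, it reads
$$\mathcal R_T\sim\mathfrak W\cdot\left(\frac{2p^*(\beta_2^{-1}-\beta_3^{-1})}{\pi(2+s)\sqrt{\det A'}}\,\frac{\log T}T\right)^{2/(2+s)},$$
where $\mathfrak W$ is the minimax risk for $f(0)$ over $\mathcal F$ in standard white noise on $\mathbb R^{d-2}$.

The Lipschitz class in (c) is contained in the class of [1]. So the logarithm in the upper bound of [1] is necessary exactly when $\beta_2<\beta_3$. Part (a) is uniform over the drift and needs no density for $F$.

Three limitations should be noted. We assume $\beta_1>1$, as does the lower bound of [1]. Our drifts are bounded, whereas those of [2] are uniformly Lipschitz, so neither class contains the other. The optimal estimator depends on $\beta,L,A_0$ and $p^*$.

**Method.** We use no heat kernel bounds. A Dirichlet form estimate shows that kernel statistics are asymptotically Brownian martingales, uniformly over $\Sigma$ (§§2–3). A cutoff lemma shows that finitely many such statistics suffice in (2) (§4). Sections 5 and 6 prove the upper and lower bounds.

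Constants $C,c>0$ never depend on $T$ or on $b\in\Sigma$. We write $\omega(r)=\int_{|z|\le r}|z|^2F(dz)$, which tends to $0$ with $r$.

## 2. Uniform estimates

We use a standard consequence of Girsanov's theorem:

**(G)** If $Y$ solves (1) on $[0,t]$ with drift $b(Y_u)+v_u$, where $v$ is adapted, then its law has relative entropy at most $CE\int_0^t|v_u|^2du$ with respect to the solution of (1) with the same initial law.

**Lemma 1.** Every confining $b$ has a unique invariant law $\mu_b$, the transition laws converge to it, and
$$\operatorname{Var}_b\int_0^Tg(X_t)\,dt\le CT\|g\|_\infty^2.\tag{3}$$
Moreover, there is a ball $U$ centred at $x_0$ on which $p_b\ge c$ for all $b\in\Sigma$.

*Proof. Ergodicity.* Let $V=\exp\sqrt{1+\alpha^2|x|^2}$. For small $\alpha$, Taylor's formula and (H) give $\mathcal L_bV\le b\cdot\nabla V+C\alpha^2V$. Also $b\cdot\nabla V\le-\kappa\alpha V/\sqrt2$ for $|x|\ge\max(\rho,1/\alpha)$. Fixing $\alpha$ small gives $\mathcal L_bV\le-cV+C$.

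We next couple by a change of measure, as in [14]. Start $X$ at $x$. Let $Y$ start at $y$ and solve (1) with the same noises and with drift $b(X_t)+(X_t-Y_t)/(1-t)$. Then $e(t)=E|X_t-Y_t|^2$ satisfies $e'\le(C-2/(1-t))e$. Hence $e(t)\le C(1-t)^2|x-y|^2$ and $Y_1=X_1$. By (G),
$$\mathrm{KL}\big(P_1(x,\cdot)\,|\,P_1(y,\cdot)\big)\le C(1+|x-y|^2).$$
Since $\mathrm{TV}\le1-\frac12e^{-\mathrm{KL}}$, these laws overlap uniformly on each sublevel set of $V$.

Harris' theorem [8, §3] says that a Lyapunov bound and such an overlap give a unique invariant law and
$$|P_tg(x)-\mu_b(g)|\le Ce^{-ct}V(x)\|g\|_\infty,$$
with constants depending only on those in the two hypotheses. As $\mu_b(V)\le C$, (3) follows.

*Small balls.* Let $Y$ solve (1) with drift $-n(Y-x_0)$. For large $n$, $E|Y_t-x_0|^2\le e^{-2nt}|y-x_0|^2+C/n$. Given $r>0$ and a bounded set of starting points, we can thus fix $n$ so that $P(|Y_1-x_0|<r)\ge1/2$. By (G) and the entropy inequality, $P_1(y,\{|x-x_0|<r\})\ge c_r$ on that set. Since $\mu_b(V)\le C$,
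$$\mu_b(|x-x_0|<r)\ge c_r>0.\tag{4}$$

*Pointwise bound.* Put $N=(\varepsilon^2+|A_0^{-1/2}(x-x_0)|^2)^{1/2}$ and $w=N^{3/2-d}$. Direct differentiation gives
$$\tfrac12A_0:\nabla^2w=\tfrac14(d-\tfrac32)N^{-d-1/2}-C\varepsilon^2N^{-d-5/2}.$$
The remaining terms of $\mathcal L_bw$ are at least
$$-CN^{-d-1/2}\Big(N+\int\min(|z|^2,N|z|)\,F(dz)\Big).$$
For the jumps, this uses Taylor's formula when $|z|\le cN$ and $w(x+\gamma z)\ge0$ otherwise. The bracket tends to $0$ with $N$. So for some fixed $r_0$,
$$\mathcal L_bw\ge cN^{-d-1/2}-C\varepsilon^2N^{-d-5/2}\quad\text{on }\{N\le r_0\}.$$
Take a smooth convex $\Phi$ with $0\le\Phi'\le1$, such that $\Phi(w)=0$ when $N\ge r_0$ and $\Phi'(w)=1$ when $N\le r_0/2$. By convexity, $\mathcal L_b\Phi(w)\ge\Phi'(w)\mathcal L_bw$. Integrate against $p_b$, using (4) and $p_b\le p_b(x_0)+CN$. For $\varepsilon<r_0/4$ this gives
$$0\ge c-C\varepsilon^{-1/2}p_b(x_0)-C\varepsilon^{1/2}.$$
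Fixing $\varepsilon$ small yields $p_b(x_0)\ge c$. The $p_b$ are uniformly Lipschitz, which provides $U$. ∎

Suppose a probability measure $\mu$ satisfies
$$\mu(\mathcal L_bu)=0\quad\text{for all }u\in C_b^2,\tag{5}$$
as $\mu_b$ does. Write $\langle\cdot,\cdot\rangle$ for the product of $L^2(\mu)$. Applying (5) to $u^2$ gives $\mathcal E(u):=-\langle u,\mathcal L_bu\rangle=\mathcal E^c(u)+\mathcal E^d(u)$, where
$$\mathcal E^c(u)=\tfrac12\int A[\nabla u]\,d\mu,\qquad\mathcal E^d(u)=\tfrac12\iint\big(u(x+\gamma(x)z)-u(x)\big)^2F(dz)\,\mu(dx).$$
The same letters denote the associated symmetric bilinear forms.

**Lemma 2.** If $b$ is confining and $\mu$ satisfies (5), then $\mu=\mu_b$. Moreover $C_b^2$ is a core for the generator in $L^2(\mu_b)$.

*Proof.* The argument is of the type used for $L^1$-uniqueness [12].

For bounded Lipschitz $b'$, the operator $1-\frac12A:\nabla^2-b'\cdot\nabla$ is an isomorphism between the Hölder spaces $C_b^{5/2}$ and $C_b^{1/2}$ [10, Ch. 4]. Splitting the jumps at $|z|=r\le1$ gives
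$$\|\mathcal Ju\|_{C^{1/2}}\le C\omega(r)\|u\|_{C^{5/2}}+C_r\|u\|_{C^{3/2}}.$$
Itô's formula gives $\|u\|_\infty\le\|(1-\mathcal L_{b'})u\|_\infty$, also with $\mathcal J$ replaced by $t\mathcal J$ for $t\in[0,1]$. By interpolation and the method of continuity, $1-\mathcal L_{b'}$ is an isomorphism too.

Let $R^b=\int_0^\infty e^{-t}P^b_t\,dt$. Choose Lipschitz $b_n$ with $|b_n|\le B$ and $b_n\to b$ in $L^2(\mu+\mu R^b)$. For $g\in C_b^1$, put $u_n=R^{b_n}g\in C_b^{5/2}$ and
$$e_n=(1-\mathcal L_b)u_n-g=(b_n-b)\cdot\nabla u_n.$$
Since $\|u_n\|_\infty\le\|g\|_\infty$, we have
$$c\|\nabla u_n\|_{L^2(\mu)}^2\le\mathcal E(u_n)\le C_g\big(1+\|\nabla u_n\|_{L^2(\mu)}\big).$$
So $e_n$ is bounded in $L^2(\mu)$ and tends to $0$ in $L^1(\mu)$. Hence it tends to $0$ weakly in $L^2(\mu)$.

By (5), $\mu(u_n)\to\mu(g)$. By (G) and Pinsker's inequality, $\mu(u_n)\to\mu(R^bg)$. Thus $\mu R^b=\mu$, and iteration with Lemma 1 gives $\mu=\mu_b$. Finally, the subspace $(1-\mathcal L_b)C_b^2$ is weakly dense in $L^2(\mu_b)$, hence dense. This is the core property. ∎

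Let $U'$ be the ball concentric with $U$ of half the radius. Fix $\zeta\in C_c^\infty(U')$ with $0\le\zeta\le1$ and $\zeta=1$ near $x_0$. Put $q_0=2d/(d+1)<2$. Part (i) below is a form of the classical $H^{-1}$ bound; see [9].

**Lemma 3.** Let $b\in\Sigma$ and let $g$ be bounded.

(i) If $|\langle g,u\rangle|\le M\mathcal E(u)^{1/2}$ for all $u\in C_b^2$, then $E_b(\int_0^Tg(X_t)dt)^2\le2TM^2$.

(ii) If $g$ is supported in $U$, then $\operatorname{Var}_b\int_0^Tg(X_t)dt\le CT\|g\|_{q_0}^2\le C'T\|g\|_2^2$.

*Proof.* (i) By Lemma 2 the hypothesis extends to the generator's domain. It therefore applies to $u_t=\int_0^tP_rg\,dr$. We have $\langle g,u_t\rangle=\mathcal E(u_t)+\frac12\frac d{dt}\langle u_t,u_t\rangle$. So $S=\int_0^T\langle g,u_t\rangle dt$ satisfies
$$S\le M\Big(T\int_0^T\mathcal E(u_t)\,dt\Big)^{1/2}\le M\sqrt{TS}.$$
The second moment in question equals $2S$.

(ii) Put $c_g=\mu_b(g)/\mu_b(\zeta)$, so that $|c_g|\le C\|g\|_{q_0}$. The function $g-c_g\zeta$ is centred, so in $\langle g-c_g\zeta,u\rangle$ we may subtract from $u$ its average over $U$. The Poincaré–Sobolev inequality and Lemma 1 bound this product by
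$$C\|g\|_{q_0}\|\nabla u\|_{L^2(U)}\le C\|g\|_{q_0}\,\mathcal E(u)^{1/2}.$$
Apply (i) to $g-c_g\zeta$ and (3) to $c_g\zeta$. ∎

Next we put the jump operator in divergence form. Let $\mathcal J_r$ be the part of $\mathcal J$ with $|z|\le r$.

**Lemma 4.** Let $\delta$ be Lipschitz and supported in a fixed ball, and let $q\in\{2,\infty\}$.

(i) For small $r$ there is a field $\mathbf J_r\delta$, supported within distance $Cr$ of $\operatorname{supp}\delta$, such that
$$\int\delta\,\mathcal J_ru=\int\mathbf J_r\delta\cdot\nabla u\quad(u\in C_b^2),\qquad\|\mathbf J_r\delta\|_q\le C\omega(r)\|\delta\|_{W^{1,q}}.$$

(ii) Under (L) there are $\alpha_0>0$ and a linear map $\delta\mapsto\mathbf J\delta$ with $\int\delta\,\mathcal Ju=\int\mathbf J\delta\cdot\nabla u$ and, for all small $r$,
$$\|e^{\alpha_0|x|}\mathbf J\delta\|_q\le C\omega(r)\|\delta\|_{W^{1,q}}+C_r\|\delta\|_q.$$

*Proof.* Define $\mathbf J\delta$ by its action on vector fields $\Xi\in C_b^1$:
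$$\int\mathbf J\delta\cdot\Xi=\int F(dz)\int_0^1dt\int\delta(x)\,\gamma(x)z\cdot\big[\Xi(x+t\gamma(x)z)-\Xi(x)\big]dx.\tag{6}$$
Define $\mathbf J_r\delta$ by restricting to $|z|\le r$. Taking $\Xi=\nabla u$ gives the two identities.

For small $|z|$, the map $x\mapsto x+t\gamma(x)z$ has an inverse $\varphi$, and $\|\varphi-\mathrm{id}\|_{W^{1,\infty}}\le C|z|$. With $v=\delta\gamma z$, the contribution of $(t,z)$ is the field $(v\circ\varphi)|\det\nabla\varphi|-v$. The maps on the segment from $\mathrm{id}$ to $\varphi$ are uniformly bi-Lipschitz. So this field has $L^q$ norm at most $C|z|\|v\|_{W^{1,q}}\le C|z|^2\|\delta\|_{W^{1,q}}$. This proves (i).

For $|z|>r$, the term with $\Xi(x)$ contributes a bounded multiple of $\delta$. If $\gamma$ is constant, the other term is a mixture of translates of $\delta$, and Minkowski's inequality with (H) bounds it.

In the other case of (L), the image of $F|_{\{|z|>r\}}$ under $\gamma(x)$ has a density $F_x(v)\le C_re^{-cv_*}$, where $v_*=|v|$ and $c$ does not depend on $r$. The term is then $y\mapsto\int\delta(x)k(x,y-x)dx$, where
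$$k(x,v)=v\int_0^1t^{-d-1}F_x(v/t)\,dt,\qquad|k(x,v)|\le C_r|v|^{1-d}e^{-c|v|/2}.$$
Young's inequality finishes the proof. ∎

## 3. A uniform central limit theorem

Call a family $w=w_T\in C_c^\infty(U')$ *concentrating* if
$$\|\nabla w\|_2=O(1),\qquad\|\nabla w\|_\infty=o(\sqrt T),\qquad\|\nabla w\|_{L^2(|x-x_0|>r)}\to0\ \text{ for each }r>0.$$
Hölder's inequality then gives $\|\nabla w\|_{q_0}\to0$, and Sobolev's inequality gives $\|w\|_2\to0$. Put
$$M_T(w)=T^{-1/2}\int_0^T\nabla w(X_t)\cdot a(X_t)\,dW_t.$$

**Proposition 5.** Let $T\to\infty$ along a sequence, with $b=b_T\in\Sigma$ and $p_b(x_0)\to\mathsf p$.

(i) Let $w^1,\dots,w^n$ be concentrating, with $\int\nabla w^i\cdot A_0\nabla w^l\to\Gamma_{il}$. Then the bracket matrix of $(M_T(w^i))_i$ tends to $\mathsf p\Gamma$ in $L^2$. The vector converges to $N(0,\mathsf p\Gamma)$ in law, together with its second moments.

(ii) Let $w$ be concentrating and $g=-\frac12A_0:\nabla^2w$. Then
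$$T^{-1/2}\int_0^T\big(g(X_t)-\mu_b(g)\big)dt-M_T(w)\to0\quad\text{in }L^2.$$

*Proof.* (i) The bracket is the time average of $f=\nabla w^i\cdot A\nabla w^l$. Its mean tends to $\mathsf p\Gamma_{il}$. Its variance tends to $0$ by Lemma 3(ii), because $\|f\|_2^2\le\|f\|_1\|f\|_\infty=o(T)$. Apply the central limit theorem for continuous martingales.

(ii) Write $p=p_b$. We first show that, uniformly in $u\in C_b^2$,
$$|\langle w,\mathcal L_bu\rangle+\mathcal E^c(w,u)|\le o(1)\,\mathcal E(u)^{1/2}.\tag{7}$$
Recall that $\|\nabla u\|_{L^2(U)}\le C\mathcal E(u)^{1/2}$. There are three contributions.

* Since $pA$ is Lipschitz, integration by parts shows that the diffusion and drift terms give $-\mathcal E^c(w,u)+O(\|w\|_2\mathcal E(u)^{1/2})$.
* By Lemma 4(i) with $\delta=wp$, the jumps with $|z|\le r$ give at most $C\omega(r)\|w\|_{H^1}\mathcal E(u)^{1/2}$.
* By Cauchy–Schwarz, the other jumps and their compensator give at most $C_r\|w\|_2\big(\mathcal E^d(u)^{1/2}+\|\nabla u\|_{L^2(U)}\big)$.

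Letting $T\to\infty$ and then $r\to0$ proves (7).

Taking $u=w$ in (7) gives $\mathcal E^d(w)\le o(1)(C+\mathcal E^d(w))^{1/2}$, so $\mathcal E^d(w)\to0$. Therefore
$$\langle\mathcal L_bw,u\rangle=-2\mathcal E(w,u)-\langle w,\mathcal L_bu\rangle=-\mathcal E^c(w,u)+o(1)\mathcal E(u)^{1/2}.$$
Put $g_1=\nabla w\cdot A_0\nabla p/(2p)$. Since $\|(A-A_0)\nabla w\|_2\to0$,
$$\langle g-g_1,u\rangle=\tfrac12\int p\,\nabla w\cdot A_0\nabla u=\mathcal E^c(w,u)+o(1)\mathcal E(u)^{1/2}.$$
In particular $\mu_b(g)=\mu_b(g_1)$. Adding the two displays and using Lemma 3(i),
$$T^{-1/2}\int_0^T(g-g_1+\mathcal L_bw)(X_t)\,dt\to0\quad\text{in }L^2.$$
The centred contribution of $g_1$ is negligible by Lemma 3(ii), since $\|g_1\|_{q_0}\to0$. By Itô's formula, $-T^{-1/2}\int_0^T\mathcal L_bw(X_t)dt$ differs from $M_T(w)$ by a boundary term and a jump martingale. Their second moments are $O(\|w\|_2^2/T)$ and $2\mathcal E^d(w)$, and both tend to $0$. ∎

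## 4. Localising the Gaussian problem

### 4.1 A cutoff lemma

In this subsection the dimension, the exponents $\beta_i>1$ and the radii $L_i$ are arbitrary. Write $r\circ y=(r^{1/\beta_i}y_i)_i$ and $Q_r=\{y:\max_i|y_i|^{\beta_i}\le r\}$. For a multi-index $\mathbf l$, put $|\mathbf l|=\sum_il_i/\beta_i$.

Let $\mathcal P$ be the span of the monomials $y^{\mathbf l}$ with all $l_i\le k_i$ and $|\mathbf l|\le1$. Every seminorm $[\cdot]_i$ vanishes on $\mathcal P$. Let $\mathcal G_M$ be the set of continuous $g$ with
$$[g]_i\le L_i\ \text{ for all }i,\qquad\sup_{Q_{2^\nu}}|g|\le M(\nu+1)2^\nu\ \text{ for }\nu=0,1,\dots$$

Let $\chi_0$ be a product of even smooth one-dimensional cutoffs with values in $[0,1]$, equal to $1$ on $Q_1$ and supported in $Q_2$. Put
$$\chi(y)=\tau\sum_{\nu=1}^{n}\nu^{-1}\chi_0(2^{-\nu}\circ y),\qquad\tau=\Big(\sum_{\nu=1}^n\nu^{-1}\Big)^{-1}.$$
Then $0\le\chi\le1$ and $\chi=1$ on $Q_1$. As $n\to\infty$, we have $\tau\to0$ and $\chi\to1$ pointwise. With $R(y)=2+\max_i|y_i|^{\beta_i}$,
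$$|\partial_i^l\chi|\le C_l\,\tau R^{-l/\beta_i}/\log R\qquad(l\ge1).\tag{8}$$

**Lemma 6.** (i) There are a constant $M_0$ and a linear map $P$ into $\mathcal P$ such that $f-Pf\in\mathcal G_{M_0}$ for every bounded continuous $f$ with all $[f]_i\le L_i$. The coefficients of $Pf$ are integrals of $f$ against fixed $C_c^\infty$ functions.

(ii) For $g\in\mathcal G_M$, both $[\chi g]_i$ and $[(1-\chi)g]_i$ are at most $L_i+C_M\tau$.

*Proof.* (i) Let $\Pi_i$ be the orthogonal projection, in the variable $y_i$, onto polynomials of degree at most $k_i$, for a smooth weight supported in $(-1,1)$. It is bounded on $C(Q_1)$, and $|f-\Pi_if|\le C$ on $Q_1$ by Taylor's formula. By telescoping, the same bound holds for the product of the $\Pi_i$.

Apply this to $2^{-\nu}f(2^\nu\circ\cdot)$. We get polynomials $\sum c_{\mathbf l}(\nu)y^{\mathbf l}$, with all $l_i\le k_i$, that are within $C2^\nu$ of $f$ on $Q_{2^\nu}$. Equivalence of norms on polynomials gives
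$$|c_{\mathbf l}(\nu+1)-c_{\mathbf l}(\nu)|\le C2^{\nu(1-|\mathbf l|)},\qquad|c_{\mathbf l}(\nu)|\le C\|f\|_\infty2^{-\nu|\mathbf l|}.$$
For $|\mathbf l|>1$, summing from $\nu$ to $\infty$ gives $|c_{\mathbf l}(\nu)|\le C2^{\nu(1-|\mathbf l|)}$. For $|\mathbf l|\le1$, summing from $0$ gives $|c_{\mathbf l}(\nu)-c_{\mathbf l}(0)|\le C\nu2^{\nu(1-|\mathbf l|)}$. Neither bound involves $\|f\|_\infty$. Take $Pf=\sum_{|\mathbf l|\le1}c_{\mathbf l}(0)y^{\mathbf l}$.

(ii) Fix $i$, drop it from $\beta_i,k_i,\partial_i$, and put $\vartheta=\beta-k\in(0,1]$. Interpolation on segments of length $R^{1/\beta}$ gives
$$|\partial^lg|\le C_MR^{1-l/\beta}\log R\qquad(0\le l\le k).\tag{9}$$
Write $\partial^k(\chi g)=\chi\,\partial^kg+E$. By (8) and (9),
$$|E|\le C_M\tau R^{\vartheta/\beta},\qquad|\partial E|\le C_M\tau R^{(\vartheta-1)/\beta}.$$
Take $\tilde y=y+te_i$, labelled so that $|y_i|\le|\tilde y_i|$, and let $R=R(y)$. Then $|E(\tilde y)-E(y)|\le C_M\tau|t|^\vartheta$. Indeed, if $|t|\le cR^{1/\beta}$, use the bound on $\partial E$. Otherwise $R(\tilde y)^{1/\beta}\le C|t|$, and the bound on $E$ suffices.

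Since $\chi$ is even in $y_i$, (8) also gives
$$|\chi(\tilde y)-\chi(y)|\le\frac{C\tau}{\log R}\int_0^{|t|}\frac{du}{R^{1/\beta}+u}\le\frac{C\tau|t|^\vartheta}{R^{\vartheta/\beta}\log R}.$$
The increment of $\chi\,\partial^kg$ is
$$\chi(\tilde y)\big(\partial^kg(\tilde y)-\partial^kg(y)\big)+\big(\chi(\tilde y)-\chi(y)\big)\partial^kg(y).$$
By (9), its modulus is at most $(L_i+C_M\tau)|t|^\vartheta$. The same proof applies to $1-\chi$. ∎

### 4.2 The norm of $H$ as an energy

Suppose $j\le1$. Let $I=\{i:\beta_i\le\beta_3\}$, so that $|I|\ge3$. For $u\in H^1(\mathbb R^d)$ put $\mathcal D(u)=\int A_0[\nabla_Iu]$, where $\nabla_I$ keeps only the derivatives with index in $I$.

If $j=0$, put $\mathsf Ef=f$. If $j=1$, complete the square:
$$A_0[(\xi,D\eta)]=(A_0)_{11}\big((\xi+\mathbf c\cdot\eta)^2+S(\eta)^2\big),\qquad S(\eta)\asymp|D\eta|.$$
Then $\sigma=1/(2(A_0)_{11}S)$. Define $\mathsf Ef(t,\cdot)$ by multiplying $\hat f$ by $e^{-it\mathbf c\cdot\eta-|t|S(\eta)}$. This multiplier is the characteristic function of a possibly degenerate Cauchy law.

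In both cases $\mathsf Ef$ is a bounded continuous extension of $f$, with $[\mathsf Ef]_i\le[f]_i$ for $i>j$. Plancherel's formula gives
$$\mathsf Ef\in H^1(\mathbb R^d),\qquad\mathcal D(\mathsf Ef)=\|f\|_H^2.\tag{10}$$
For $j=1$ the first statement uses the local integrability of $1/S$. In that case, Cauchy–Schwarz in $\xi$ also gives $\|u(0,\cdot)\|_H^2\le\mathcal D(u)$ for all $u\in H^1$.

We deduce that, for every $j$,
$$\|\chi f\|_H\le(1+C\tau)\|f\|_H.\tag{11}$$
For $j=2$ this is clear. For $j\le1$, let $\tilde\chi$ be the cutoff on $\mathbb R^d$ with exponents $\max(\beta_i,\beta_3)$. It restricts to $\chi$ on $\{x'=0\}$, and $|\nabla_I\tilde\chi|\le C\tau/|y_I|$ by (8). Hardy's inequality in $\mathbb R^{|I|}$ gives $\mathcal D(\tilde\chi\,\mathsf Ef)^{1/2}\le(1+C\tau)\mathcal D(\mathsf Ef)^{1/2}$, which proves (11).

### 4.3 Finitely many statistics suffice

Call an estimator in (2) *simple* if it is a globally Lipschitz function of finitely many $Y(\phi)$. It makes sense for any continuous signal $f$. We may let it use independent auxiliary Gaussian variables. Averaging over them preserves the Lipschitz property and does not increase the risk.

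**Proposition 7.** For all $v,\varepsilon>0$, some simple estimator has risk at most $\mathfrak R(v)+\varepsilon$ for every bounded continuous $f$ with $[f]_i\le L_i$, $i>j$.

*Proof.* For $d=2$ use the observation itself. Let $d\ge3$.

*Step 1: for each $M$, some simple estimator bounded by $M$ has this risk bound on $\mathcal G_M$.*

Put $\mathsf Sg=(1-\varepsilon')\varrho*(\chi g)$, where $\varrho$ is a smooth probability density with small support. Choose $\tau$ small in terms of $\varepsilon'$ and $M$. Then:

* $\mathsf S\mathcal G_M\subset\mathcal F$, by Lemma 6(ii).
* $\mathsf S\mathcal G_M$ is bounded in $H$, since its elements have a common compact support and uniformly bounded derivatives.
* $|\mathsf Sg(0)|\le M$. Also $\sup_{\mathcal G_M}|\mathsf Sg(0)-g(0)|$ is as small as we wish, since $\mathcal G_M$ is uniformly Lipschitz on $Q_1$ by (9).
* $\mathsf S$ is a contraction of $H$, by (11). Hence its transpose, which preserves $C_c^\infty$, satisfies $\|\mathsf S^\top\phi\|_*\le\|\phi\|_*$.

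Take a nearly minimax estimator on $\mathcal F$ and truncate it to $[-M,M]$. Approximate it in $L^4(P_{f=0})$ by a simple estimator $\Psi_0(Y(\phi_1),\dots,Y(\phi_n))$ bounded by $M$. Likelihood ratios are bounded in $L^2(P_{f=0})$ on bounded subsets of $H$. So the maximal risk of $\Psi_0$ on $\mathsf S\mathcal G_M$ exceeds $\mathfrak R(v)$ by as little as we wish.

Under the signal $g$, the vector $(Y(\mathsf S^\top\phi_l))_l$ has the mean of $(Y(\phi_l))_l$ under $\mathsf Sg$, and a smaller covariance matrix. Add independent Gaussian noise to equalise the covariances, and apply $\Psi_0$. This proves Step 1.

*Step 2: removing the polynomial part.*

Let $Z'$ be an independent copy of $Z$, and let $t>0$ be small. The observations
$$Y^1=Y+t^{-1}\sqrt v\,Z',\qquad Y^2=Y-t\sqrt v\,Z'$$
are independent, and $Y^2$ has noise level $v(1+t^2)$.

Let $\hat P=PY^1$, with $P$ from Lemma 6(i). Let $\Theta$ be $M_0$ plus the sum of the absolute coefficients of $\hat P-Pf$. Then $f-\hat P\in\mathcal G_\Theta$. The variable $\Theta$ is square integrable, and its law does not depend on $f$.

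Let $\Psi$ be given by Step 1 at level $v(1+t^2)$, with tolerance $\varepsilon/2$. Use the estimator $\hat P(0)+\Psi(Y^2-\hat P)$. Conditioning on $Y^1$ bounds its risk by
$$\mathfrak R(v(1+t^2))+\varepsilon/2+4E[\Theta^2;\Theta>M].$$
Choose $t$ small and then $M$ large. ∎

## 5. Proof of the upper bound (a)

Put $h=\psi^{1/\beta_3}$ and
$$h_i=\psi^{1/\beta_i}/\log T\quad(i\le j),\qquad h_i=\psi^{1/\beta_i}\quad(i>j).$$
Let $h''=(h_i)_{i>j}$; products and quotients by $h''$ are coordinatewise. Note that
$$T\psi^2\prod_{i\ge3}h_i=\ell_T,\qquad\prod_{i>j}h_i=h^{2-j}\prod_{i\ge3}h_i.\tag{12}$$
Take $K\in C_c^\infty(\mathbb R)$ with integral $1$ and vanishing moments of orders $1,\dots,k_d$. For $\phi\in C_c^\infty(\mathbb R^{d-j})$ define
$$G_\phi(x_0+x)=\frac{\phi(x''/h'')\prod_{i\le j}K(x_i/h_i)}{\sqrt T\,\psi\prod_{i=1}^dh_i},\qquad Y_T(\phi)=T^{-1/2}\int_0^TG_\phi(X_t)\,dt.$$

**Mean.** The function $f_T(y)=\psi^{-1}p_b(x_0',x_0''+h''y)$ is bounded and satisfies $[f_T]_i\le L_i$ for $i>j$. The kernel bias in the first $j$ variables is $O(\sum_{i\le j}h_i^{\beta_i})=o(\psi)$. So, uniformly over $\Sigma$,
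$$E_bY_T(\phi)=\int f_T\phi+o(1).\tag{13}$$

**Energy.** Let $\bar w_\phi=(1-\frac12A_0:\nabla^2)^{-1}G_\phi$. Put $D_T=\operatorname{diag}(h/h_i)_{i>j}$, which tends to $D$. Plancherel's formula and (12) give
$$\int\big(A_0[\nabla\bar w_\phi]+2\bar w_\phi^2\big)=4\int|\hat\phi|^2\sigma_T\frac{d\eta}{(2\pi)^{d-j}},\tag{14}$$
where
$$\sigma_T(\eta)=\frac1{\ell_T}\int_{\mathbb R^j}\frac{\prod_{i\le j}|\hat K(h_i\xi_i/h)|^2}{A_0[(\xi,D_T\eta)]+2h^2}\,\frac{d\xi}{(2\pi)^j}.$$
We claim that (14) tends to $4\|\phi\|_*^2$.

If $j\le1$, then $\sigma_T\to\sigma$ almost everywhere. Also $\sigma_T\le C|D\eta|^{j-2}$, which is locally integrable because $D$ has rank at least $3-j$. Dominated convergence applies.

If $j=2$, put $R=h/h_2\to\infty$ and $t=|D_T\eta|+h$. The denominator is comparable to $|\xi|^2+t^2$. The region $|\xi|>R$ contributes $O(1)$ to the integral, because $\int_{|\xi|>1}|\hat K(\xi_2)|^2|\xi|^{-2}d\xi<\infty$. On $|\xi|\le R$ the numerator is $1+O(|\xi|/R)$, since $h_1\le h_2$. For $|\xi|\ge t$, the reciprocal of the denominator is $1/A'[\xi]+O(t|\xi|^{-3})$. Hence
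$$\ell_T\sigma_T(\eta)=\frac{\log R}{2\pi\sqrt{\det A'}}+O(1+|\log t|).$$
For $d\ge3$ we have $|\eta_3|\le t\le1+|\eta|$, and for $d=2$ we have $t=1$. So the error term integrates to $O(1)$ against $|\hat\phi|^2$. Since $\log R/\log T\to(\beta_2^{-1}-\beta_3^{-1})/(2+s)$, the claim follows.

**Concentration.** The support of $G_\phi$ shrinks to $x_0$, and $\|G_\phi\|_1=O(1/(\sqrt T\psi))\to0$. The Bessel kernel and its gradient are bounded and decay exponentially away from the origin. So $\bar w_\phi$ and $\nabla\bar w_\phi$ tend to $0$, uniformly and in $L^2$, outside each neighbourhood of $x_0$.

For small $\varepsilon>0$, since $\beta_2>1$,
$$\|\nabla\bar w_\phi\|_\infty\le C\int_{\mathbb R^d}\frac{|\hat G_\phi(\xi)|}{|\xi_1|^{1-\varepsilon}|\xi_2|^\varepsilon}\,d\xi\le C\sqrt T\,\frac{\psi}{\ell_Th_2}\Big(\frac{h_2}{h_1}\Big)^\varepsilon=o(\sqrt T).$$
Thus $w_\phi=\zeta\bar w_\phi$ is concentrating. In particular $\|\bar w_\phi\|_2\to0$, and polarising (14) gives
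$$\int\nabla w_\phi\cdot A_0\nabla w_{\tilde\phi}\to4\langle\phi,\tilde\phi\rangle_*.$$
Moreover, for large $T$,
$$G_\phi+\tfrac12A_0:\nabla^2w_\phi=w_\phi+\nabla\zeta\cdot A_0\nabla\bar w_\phi+\tfrac12\bar w_\phi\,A_0:\nabla^2\zeta.$$
The right side is supported in $U$ and tends to $0$ in $L^2$.

Now combine Lemma 3(ii), Proposition 5 and (13). Along any sequence $b_T\in\Sigma$ with $p_{b_T}(x_0)\to\mathsf p$,
$$\Big(Y_T(\phi_l)-\int f_T\phi_l\Big)_{l\le n}\longrightarrow2\sqrt{\mathsf p}\,\big(Z(\phi_l)\big)_{l\le n}\tag{15}$$
in law and with second moments.

**The estimator.** Let $\Phi((Y(\phi_l))_l)$ be the estimator of Proposition 7 for $v=4p^*$. Take $\phi_0$ with integral $1$, and let $\tilde p$ be $\psi Y_T(\phi_0)$ clipped to $[0,p^*]$. With an independent copy $Z'$ of $Z$, set
$$\hat p_T=\psi\,\Phi\Big(\big(Y_T(\phi_l)+2\sqrt{p^*-\tilde p}\;Z'(\phi_l)\big)_l\Big).$$
Averaging over $Z'$ makes this estimator nonrandomised without increasing its risk.

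Choose a sequence $(T,b_T)$ attaining the upper limit of its normalised maximal risk. We may assume $p_{b_T}(x_0)\to\mathsf p$. By (15), $\tilde p\to\mathsf p$ in probability. So the argument of $\Phi$, minus $(\int f_T\phi_l)_l$, converges to $2\sqrt{p^*}(Z(\phi_l))_l$ in law and with second moments. This is convergence in quadratic Wasserstein distance.

Since $\Phi$ is globally Lipschitz and $\psi f_T(0)=p_{b_T}(x_0)$, Proposition 7 gives
$$\psi^{-1}\|\hat p_T-p_{b_T}(x_0)\|_{L^2}\le(\mathfrak R(4p^*)+\varepsilon)^{1/2}+o(1).$$
As $\varepsilon$ is arbitrary, (a) follows. ∎

## 6. Proof of (b) and (c)

As in [1, 5], we prescribe the density and solve for the drift. Call a pair $(p,\mathbf m)$ *balanced* if
$$\int(p\,\mathcal L_0u+\mathbf m\cdot\nabla u)=0\qquad\text{for all }u\in C_b^2.$$
This condition is linear, and $(p_b,p_bb)$ is balanced. Conversely, suppose $(p,\mathbf m)$ is balanced, $p$ is a positive probability density, and $b=\mathbf m/p$ is confining. Then $p_b=p$ by Lemma 2.

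For Lipschitz $\delta$ supported in a fixed ball, put
$$\mathbf m[\delta]=\tfrac12\operatorname{div}(A\delta)-\mathbf J\delta.$$
By Lemma 4, $(\delta,\mathbf m[\delta])$ is balanced, and a suitable Borel version satisfies
$$|\mathbf m[\delta](x)|\le C\|\delta\|_{W^{1,\infty}}e^{-\alpha_0|x|}\quad\text{for all }x.\tag{16}$$

### Step 1. A reference pair, with no smallness condition on the jumps

Let $p^\circ=c\alpha^d\exp(-\sqrt{1+\alpha^2|x|^2})$, normalised to be a probability density. Choose $\alpha<\alpha_0$ so small that $\alpha\|\gamma\|_\infty<\epsilon_0$, $p^\circ\in\mathcal H(\beta,L/2)$ and $p^\circ(x_0)<\bar p$.

Let $A_\infty,\gamma_\infty$ be the values of the coefficients near infinity, and let $\mathbf m_\infty[\cdot]$ be the operator for these constant coefficients. By Fubini's theorem, formula (6) also applies to $p^\circ$, and
$$\frac{\mathbf m_\infty[p^\circ]}{p^\circ}(x)=\tfrac12A_\infty\nabla\log p^\circ(x)+\int\!\!\int_0^1\gamma_\infty z\Big(1-\frac{p^\circ(x-t\gamma_\infty z)}{p^\circ(x)}\Big)dt\,F(dz).$$
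This is bounded by (H), because $\log p^\circ$ is $\alpha$-Lipschitz. Let $|x|\to\infty$ with $x/|x|\to e$. By dominated convergence the radial component tends to
$$-\frac\alpha2A_\infty[e]+\int\!\!\int_0^1(e\cdot\gamma_\infty z)\big(1-\exp(t\alpha\,e\cdot\gamma_\infty z)\big)dt\,F(dz)\le-\frac\alpha2A_\infty[e].$$
The jump term is nonpositive, whatever the size of $F$.

Take $\zeta_1\in C_c^\infty$ equal to $1$ wherever $(A,\gamma)\ne(A_\infty,\gamma_\infty)$, and put
$$\mathbf m^\circ=\mathbf m_\infty[p^\circ]+\mathbf m[\zeta_1p^\circ]-\mathbf m_\infty[\zeta_1p^\circ].$$
Then $(p^\circ,\mathbf m^\circ)$ is balanced. By (16), the last two terms are bounded and are $o(p^\circ)$ at infinity. So $\mathbf m^\circ/p^\circ$ is confining with some constants $B_0,\rho_0,\kappa_0$. From now on let $B>B_0$, $\rho\ge\rho_0$ and $\kappa<\kappa_0$.

### Step 2. A nearly extremal density that is polynomial near $x_0$

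Call a balanced pair *interior* if $p$ is a probability density, $p(x_0)<\bar p$, and for some $\varepsilon>0$,
$$p\in\mathcal H(\beta,(1-\varepsilon)L),\qquad p\ge\varepsilon p^\circ,\qquad|\mathbf m|\le Bp-\varepsilon p^\circ,$$
$$\frac x{|x|}\cdot\mathbf m\le-\kappa p-\varepsilon p^\circ\quad\text{for }|x|\ge\rho.$$
An interior pair defines a drift $\mathbf m/p\in\Sigma$. By (16) we have the following stability property.

**(S)** Let $(p,\mathbf m)$ be interior, and fix $L'$ with all $L_i'<L_i$. Suppose $\delta$ is supported in $U$, $p+\delta\in\mathcal H(\beta,L')$, and $\|\delta\|_{W^{1,\infty}}$ is small enough. Then $(p+\delta,\mathbf m+\mathbf m[\delta])/(1+\int\delta)$ is interior.

For $b\in\Sigma$, every proper convex combination of $(p_b,p_bb)$ and $(p^\circ,\mathbf m^\circ)$ is interior. So there are interior pairs $(p_1,\mathbf m_1)$ with $p_1(x_0)$ arbitrarily close to $p^*$.

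Apply Lemma 6 on $\mathbb R^d$, with radii $(1-\varepsilon)L$, to $f_r(y)=r^{-1}p_1(x_0+r\circ y)$. Put $g_r=f_r-Pf_r$ and define $\delta(x_0+r\circ y)=-r\chi(y)g_r(y)$. Then
$$(p_1+\delta)(x_0+r\circ y)=r\big(Pf_r+(1-\chi)g_r\big)(y).$$
Fix $\tau$ so small that $[p_1+\delta]_i\le(1-\varepsilon/2)L_i$ for every $r$. By (9), $\|\partial_i^l\delta\|_\infty=O(r^{1-l/\beta_i})\to0$ for $l\le k_i$ as $r\to0$. So (S) applies for small $r$.

We obtain an interior pair $(p_0,\mathbf m_0)$ such that $\mathsf p=p_0(x_0)$ is arbitrarily close to $p^*$. On a box $Q$ around $x_0$, the density $p_0$ is a polynomial of degree at most $k_i$ in each $x_i$. Let $b_0=\mathbf m_0/p_0$.

### Step 3. Perturbations of asymptotically minimal energy

Choose a countable set $\mathcal F_0\subset\mathcal F$ that contains $0$, is dense for the norm $\|f\|_H+|f(0)|$, and satisfies $[f]_i<L_i$ for all its elements. We construct $\delta^f=\delta_T^f\in C_c^\infty(\mathbb R^d)$ for $f\in\mathcal F_0$, with $\delta^0=0$ and supports shrinking to $x_0$, such that
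$$\delta^f(x_0)/\psi\to f(0),\qquad\int\delta^f=o(\psi),\tag{17}$$
$$\|\partial_i^l\delta^f\|_\infty\to0\ \ (l\le k_i),\qquad\limsup_T\,[\delta^f]_i<L_i\qquad(1\le i\le d),\tag{18}$$
$$T\int\nabla\delta^f\cdot A_0\nabla\delta^{\tilde f}\to\langle f,\tilde f\rangle_H.\tag{19}$$

*Case $j\le1$.* Mollify $\mathsf Ef$ and then cut it off using Lemma 6(ii). This gives $u_n\in C_c^\infty(\mathbb R^d)$ with $u_n\to\mathsf Ef$ in $H^1$, $u_n(0)\to f(0)$, and $[u_n]_i\le[f]_i+1/n$ for $i>j$. Put
$$\delta^f(x_0+x)=\psi\,u_n(x'/h,\,x''/h'').$$
If $j=1$, then $[\delta^f]_1\le C_n\psi h^{-\beta_1}$, which tends to $0$ for fixed $n$. Let $n=n(T)\to\infty$ slowly enough. Then (17) and (18) hold, and (19) follows from (10) and (12).

*Case $j=2$.* We use a logarithmic profile, as in the lower bound of [2]. Let $\bar h=\psi^{1/\beta_2}$. Let $\theta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,\varepsilon]$ and to $1$ on $[1-\varepsilon,\infty)$. Put
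$$\Lambda(x')=\theta\Big(\frac{\log(h/|A'^{-1/2}x'|)}{\log(h/\bar h)}\Big),\qquad\delta^f(x_0+x)=\psi\,\Lambda(x')f(x''/h'').$$
Then $[\delta^f]_i\le[f]_i$ for $i\ge3$. The derivatives of $\Lambda$ of order $l$ are $O(r_T^{-l})$, where $r_T=\bar h(h/\bar h)^\varepsilon$. So for $i\le2$, the quantities in (18) are $O(\psi r_T^{-\beta_2})\to0$.

Polar coordinates give
$$\int A'[\nabla\Lambda]=\frac{2\pi\sqrt{\det A'}}{\log(h/\bar h)}\int\theta'^2,\qquad h^{-2}\int\Lambda^2\le C(\bar h/h)^{2\varepsilon}.$$
By (12) and the second bound, the derivatives in $x''$ are negligible in (19). The left side of (19) therefore tends to $\langle f,\tilde f\rangle_H\int\theta'^2$. Now let $\theta$ depend on $T$, with $\varepsilon\to0$ and $\int\theta'^2\to1$ slowly enough. A diagonal choice works for all $f\in\mathcal F_0$.

*Membership in $\Sigma$.* Consider the difference quotient defining $[p_0+\delta^f]_i$ at two points.

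* If both points lie in $Q$, it is at most $[\delta^f]_i$.
* If neither lies in $\operatorname{supp}\delta^f$, it is at most $[p_0]_i$.
* Otherwise the points are at least a fixed distance apart, and it is at most $[p_0]_i+o(1)$.

By (18) and (S), for large $T$ the drift
$$b^f=\frac{\mathbf m_0+\mathbf m[\delta^f]}{p_0+\delta^f}$$
belongs to $\Sigma$. Its invariant density is $p^f=(p_0+\delta^f)/(1+\int\delta^f)$, and by (17),
$$p^f(x_0)=\mathsf p+\psi\big(f(0)+o(1)\big).\tag{20}$$

### Step 4. Local asymptotic normality

By (18) and (19), $w^f=\sqrt T\delta^f$ is concentrating. We have
$$\sqrt T(b^f-b_0)=\frac{\frac12A\nabla w^f+\frac12w^f\operatorname{div}A-w^fb_0-\mathbf Jw^f}{p_0+\delta^f}.$$
Since $p_0\ge ce^{-\alpha|x|}$, Lemma 4(ii) gives
$$\int|\mathbf Jw^f|^2/p_0\le\big(C\omega(r)+C_r\|w^f\|_2\big)^2.$$
This tends to $0$ on letting $T\to\infty$ and then $r\to0$. Hence
$$\sqrt T\,a^{-1}(b^f-b_0)-\frac{a^\top\nabla w^f}{2\mathsf p}\to0\quad\text{in }L^2(p_0).$$
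Also $p^f/p_0\to1$ uniformly. The Girsanov density that turns the stationary $b_0$-process into the stationary $b^f$-process is
$$\mathsf L_T^f=\frac{p^f}{p_0}(X_0)\exp\Big(\int_0^Ta^{-1}(b^f-b_0)(X_t)\cdot dW_t-\frac12\int_0^T|a^{-1}(b^f-b_0)|^2(X_t)\,dt\Big).$$
By Proposition 5(i) and (19), under $P_{b_0}$ and jointly over $f\in\mathcal F_0$,
$$\mathsf L_T^f\Rightarrow\mathsf L^f=\exp\big(\Delta(f)-\|f\|_H^2/(8\mathsf p)\big).$$
Here $\Delta$ is centred Gaussian with covariance $\langle\cdot,\cdot\rangle_H/(4\mathsf p)$. This is the likelihood ratio process of (2) with $v=4\mathsf p$.

### Step 5. Conclusion of (b)

We finish with Le Cam's limit argument. Suppose that, along a sequence $T\to\infty$, estimators $\hat p_T$ have maximal risk at most $r\psi^2$. Then $\Theta_T=(\hat p_T-\mathsf p)/\psi$ is tight under $P_{b_0}$. Along a subsequence it converges in law, jointly with $(\mathsf L_T^f)_{f\in\mathcal F_0}$, to some $\Theta$. By (20) and the portmanteau theorem,
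$$E\big[\mathsf L^f(\Theta-f(0))^2\big]\le r\qquad(f\in\mathcal F_0).$$
Replace $\Theta$ by its conditional expectation given $\Delta$. This preserves the inequalities and gives an estimator in (2). Fatou's lemma extends its risk bound from $\mathcal F_0$ to $\mathcal F$. Hence $r\ge\mathfrak R(4\mathsf p)$.

Letting $\mathsf p\to p^*$ and combining with (a) proves (b). ∎

### Proof of (c)

After mollification we may assume that $q$ is smooth. Choose $t\in(0,1)$ with $(1-t)p^\circ(x_0)+tq(x_0)=\bar p$. The pair
$$(1-t)(p^\circ,\mathbf m^\circ)+t(q,\mathbf m[q])$$
is balanced, and its density lies in $\mathcal H(\beta,L)$. By (16), its drift is bounded and differs from $\mathbf m^\circ/p^\circ$ by $o(1)$ at infinity. This drift therefore lies in $\Sigma$ once $B,\rho,1/\kappa$ are large enough. Thus $p^*=\bar p$.

Now let $a,\gamma$ be constant, and start Step 2 from this pair. Every drift used afterwards has the form $\mathbf m[p]/p$, where $p$ is a multiple of $p^\circ$ plus a $C_c^\infty$ function and $p\ge\varepsilon p^\circ$. All derivatives of $p$ are $O(p^\circ)$. The operator $\mathbf m[\cdot]$ commutes with derivatives, so by (6) and (H) all derivatives of $\mathbf m[p]$ are $O(p^\circ)$ too. These drifts are therefore smooth and Lipschitz, and the lower bound holds on the restricted class. The upper bound holds there by inclusion. ∎
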